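\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{indentfirst,amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\I{\mathcal{I}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\XX{\mathcal{X}}
\def\e{\mathbf{e}}
\def\ind{\mathbf{1}}
\def\w{\widetilde}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Ass}{Assumption}
\newtheorem*{key}{Key words}
\newtheorem*{ams}{A.M.S. Classification}

\begin{document}
\title{Strong laws of large numbers for branching Markov chains\\ without rates of ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the almost sure behavior of the trait distribution of a branching Markov chain with general state space in varying environment. Given a space-time harmonic function, we prove a strong law of large numbers under two conditions on the spine: it forgets its past on average, and the weight of its side branches decreases faster than an inverse logarithm. No summable rate, no uniformity in the initial trait and no second moment are required, and the logarithm is optimal. In stationary ergodic environment, ergodicity of the spine alone yields the strong law in the supercritical regime. In fixed environment, the strong law extends to every integrable test function, for almost every initial trait. For countably many types, this answers a question of Andr\'e and Duchamps.
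\end{abstract}
\begin{key} Branching processes, Markov chains, Varying environment, Law of large numbers.
\end{key}
\begin{ams} 60J80, 60J05, 60F15, 60K37
\end{ams}

\section{Introduction}

We consider a population in discrete time in which every individual carries a trait and reproduces independently of the others, according to her trait and the current environment. The question is whether the distribution of the traits in generation $n$ is almost surely close to the one predicted by first moments.

The traits belong to a set $\XX$ endowed with a countably generated $\sigma$-field. The environments form a set $E$, on which an invertible map $T$ acts. For $y\in\XX$ and $\e\in E$, we are given a law $P(y,\e,\cdot)$ on the finite or infinite sequences of traits, measurable in $y$. Under $\P_{\e,x}$, there is one ancestor, with trait $x$, and the traits of the children of an individual $u$ of generation $|u|=n$ with trait $X(u)$ have law $P(X(u),T^n\e,\cdot)$. We set
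$$Z_n=\sum_{|u|=n}\delta_{X(u)},\qquad M_\e(y,A)=\E_{\e,y}(Z_1(A)),\qquad M_{k,n}=M_{T^k\e}\cdots M_{T^{n-1}\e},$$
and we write $m_n=M_{0,n}(x,\XX)$ for the mean size of generation $n$.

Following Athreya and Kang \cite{AK} and Guyon \cite{G}, Bansaye \cite[Theorem 4]{B} proved a strong law of large numbers for $Z_n$ in varying environment. It requires $\sum 1/m_n<\infty$, a second moment condition on the genealogy, and an auxiliary Markov chain which forgets its starting point \emph{uniformly and at a square summable rate}. The treatment of Lyapounov type conditions is left open in \cite[Section 3.4.3]{B}.

The later results for general state spaces that we know of also need a rate. In stationary ergodic environment, Ligonni\`ere \cite{L} obtains almost sure convergence, with a speed, from Doeblin type conditions and a uniform second moment. In fixed environment, Bansaye, Berah and Cloez \cite{BBC} replace the uniform convergence of the mean semigroup assumed by Asmussen and Hering \cite{AH} by convergence in a weighted norm, at a rate $a_n$ with $\sum a_n/n<\infty$, under a weighted $L\log L$ condition. For branching diffusions and symmetric Hunt processes, see \cite{EHK,CRY}. For countably many types and a positive recurrent mean matrix, a setting which goes back to Moy \cite{Moy}, Andr\'e and Duchamps \cite{AD} prove convergence in probability in general. They get almost sure convergence under a variance or an entropy condition, and leave open whether such a condition is needed.

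We show that rates can be dispensed with. The main result, Theorem \ref{main} in Section 2, is a strong law in varying environment in which ergodicity holds only on average and the condition on the genealogy involves no moment. This condition cannot be weakened on any spherically symmetric tree (Proposition \ref{sharp}). The theorem uses a space-time harmonic function, which \cite{B} does not. We therefore also return to the framework of \cite{B}, where we remove the rate and lower the growth condition to the optimal one, $m_n/\log n\to\infty$ (Theorem \ref{unif} and Corollary \ref{corB}). Section 3 deals with stationary ergodic and fixed environments, where no condition on the genealogy remains (Theorems \ref{random} and \ref{fixed}). Section 4 gives applications, including the answer to the question of \cite{AD}.

The usual proof conditions on an earlier generation and then applies the Borel--Cantelli lemma to the individuals whose descendants will still remember their trait. That second step is where a rate enters. We replace it by a decomposition of the lineages according to their last renewal. It produces monotone families of test functions, which are controlled uniformly.

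Some notation is used throughout. We write $u|i$ for the ancestor of $u$ in generation $i$, and an individual counts among her own ancestors and descendants. The $\sigma$-field $\F_n$ is generated by the tree and the traits up to generation $n$. All functions are measurable, and $\|\mu-\mu'\|=\sup_A|\mu(A)-\mu'(A)|$. As the $\sigma$-field is countably generated, the density of the absolutely continuous part of a finite kernel with respect to another one can be chosen jointly measurable, and we always do so.

\section{Law of large numbers}

In this section $\e$ and $x$ are fixed and omitted from the notation.

\subsection{The auxiliary process and the many-to-one formula}

Let $h_n:\XX\to(0,\infty)$ be a space-time harmonic function, as in \cite{BCN}:
$$M_{n,n+1}h_{n+1}=h_n\quad (n\geq 0),\qquad h_0(x)=1.$$
If the mean number of children does not depend on the trait, one can take $h_n=1/m_n$. The \emph{weight} of $u$ is $L(u)=h_{|u|}(X(u))$, and $B(u)$ is the total weight of the siblings of $u$, herself excluded. We set
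$$W_n(f)=\sum_{|u|=n}L(u)f(X(u))=Z_n(h_nf),\qquad W_n=W_n(1).$$
The non-negative martingale $W_n$ has an a.s. limit $W$, and $W^*=\sup_nW_n$ is a.s. finite. The Markov kernels $Q_{k,n}(y,dz)=M_{k,n}(y,dz)h_n(z)/h_k(y)$ satisfy
$$\E(W_n(f)\mid\F_k)=W_k(Q_{k,n}f).$$

The auxiliary process $(Y_n,B_n)$ is the spine of \cite{LPP,KLPP,BK}, together with the weight of its siblings. It starts from $Y_0=x$. Given the past and $Y_n=y$, the mean of $F(Y_{n+1},B_{n+1})$ is
$$\frac1{h_n(y)}\,\E\Big(\sum_{v}L(v)F(X(v),B(v))\Big),$$
where $v$ runs over the children of an individual of generation $n$ with trait $y$. Thus $Y$ is a Markov chain with transitions $Q_{k,n}$, and an induction on $n$ gives the many-to-one formula: for $F\geq0$,
\begin{equation}\label{mto}
\E\Big(\sum_{|u|=n}L(u)\,F\big((X(u|i),B(u|i))_{1\leq i\leq n}\big)\Big)=\E\Big(F\big((Y_i,B_i)_{1\leq i\leq n}\big)\Big).
\end{equation}

Let $\pi_n$ be the law of $Y_n$. We measure the memory of $Y$ by its coefficient of absolute regularity:
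$$g_{k,n}(y)=\|Q_{k,n}(y,\cdot)-\pi_n\|,\qquad \beta(k,n)=\pi_k(g_{k,n}).$$
The function $g_{k,n}$ is non-increasing in $n$, and $g_{k,n}\leq Q_{k,k'}g_{k',n}$. Hence
\begin{equation}\label{mono}
\beta(k,n)\leq\beta(k',n')\qquad(k\leq k'\leq n'\leq n).
\end{equation}
The genealogy enters through
$$R_k=\sup_{n\geq k}\Big(h_n(Y_n)+\sum_{i=k+1}^nB_i\Big),$$
which plays the role of the inverse of the population size in generation $k$. If $H_n=h_n(Y_n)+B_n$ denotes the weight of the spine and its siblings, then
\begin{equation}\label{RH}
R_k\leq\sum_{n\geq k}H_n\qquad(k\geq1).
\end{equation}

\subsection{Almost sure convergence}

\begin{Ass}\label{A}
There are integers $0=k_0<k_1<k_2<\cdots$ such that, as $j\to\infty$,

(a) $\beta(k_j,k_{j+1})\to0$;

(b) $R_{k_j}\log k_{j+2}\to0$ a.s.
\end{Ass}

\noindent For instance, taking $k_1=2$ and $k_{j+1}=k_j^A$, it is enough that for some integer $A\geq2$,
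\begin{equation}\label{simple}
\beta(k,k^A)\to0\qquad\text{and}\qquad R_k\log k\to0\quad\text{a.s.}
\end{equation}

\begin{Thm}[Strong LLN]\label{main}
Under Assumption \ref{A}, $\E(W)=1$ and, for every uniformly bounded sequence of functions $f_n$,
$$W_n(f_n)-W\pi_n(f_n)\stackrel{n\to\infty}{\longrightarrow}0\qquad\text{a.s. and in }L^1.$$
\end{Thm}

\noindent The convergence in (a) may be arbitrarily slow, and $\sup_yg_{k,n}(y)$ may equal $1$ for all $k,n$. Finiteness of $R_0$ is the classical spine condition for $\E(W)=1$, see \cite{LPP,BK}, and (b) is a logarithmic strengthening of it. The theorem applied to $f_n/(m_nh_n)$ and to $1/(m_nh_n)$ gives the statement in the form of \cite{B}, and shows moreover that the population grows like its mean on $\{W>0\}$.

\begin{Cor}\label{count}
Suppose in addition that $m_n<\infty$ for all $n$ and $\inf_{n,y}m_nh_n(y)>0$. Let $\mu_n=M_{0,n}(x,\cdot)/m_n$. Then for every uniformly bounded sequence $f_n$, a.s. and in $L^1$,
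$$\frac{Z_n(\XX)}{m_n}\to W,\qquad\frac{Z_n(f_n)-\mu_n(f_n)Z_n(\XX)}{m_n}\to0.$$
\end{Cor}

Consider now a spherically symmetric tree, where each individual of generation $n$ has exactly $m_{n+1}/m_n\in\{1,2,\ldots\}$ children. With $h_n=1/m_n$, we have $W=1$, $B_{n+1}=1/m_n-1/m_{n+1}$ and $R_k=1/m_k$. So (b) reads $m_{k_j}/\log k_{j+2}\to\infty$. This is exactly what is needed, including the index $j+2$.

\begin{Prop}\label{sharp}
Take any spherically symmetric tree and any sequence $(k_j)$ for which (b) fails. There are a branching Markov chain on this tree and functions $|f_n|\leq1$ such that $\beta(k_j,k_{j+1})=0$ for all $j$, $\pi_n(f_n)=0$ for all $n$, and $\limsup_nW_n(f_n)>0$ a.s.
\end{Prop}

The proof of Theorem \ref{main} takes four lemmas. Proposition \ref{sharp} is proved after it.

\subsection{Pruning and branching decomposition}

We work under Assumption \ref{A}. We first remove the lineages along which (b) is slow to take effect; almost sure properties of the spine are transferred to the population in a related way in \cite{HR}.

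Fix $\eta>0$. By (b), $R_k$ is a.s. finite for large $k$, hence for all $k$. Egorov's theorem provides deterministic numbers $r_j\in(0,\infty)$ such that
\begin{equation}\label{egorov}
r_j\log k_{j+2}\to0,\qquad\P(R_{k_j}\leq r_j\text{ for all }j\geq0)\geq1-\eta.
\end{equation}
For $|v|\geq k_j$, let $b_j(v)=\sum_{i=k_j+1}^{|v|}B(v|i)$. We say that $u$ is \emph{retained} if
$$L(v)+b_j(v)\leq r_j\quad\text{for every ancestor $v$ of $u$ and every $j$ with }k_j\leq|v|.$$
This event belongs to $\F_{|u|}$, and the ancestors of a retained individual are retained. Let $\w W_n(f)$ be the contribution of the retained individuals to $W_n(f)$.

The process $W_n-\w W_n(1)$ is a non-negative submartingale, with mean at most $\eta$ by (\ref{mto}) and (\ref{egorov}). The increasing limits $D_k=\lim_n\E(W_n-\w W_n(1)\mid\F_k)$ thus form a martingale with mean at most $\eta$. With $D=\sup_kD_k$, Doob's inequality gives
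\begin{equation}\label{D}
\E(W_n-\w W_n(1)\mid\F_k)\leq D\quad(k\leq n),\qquad\P(D>\epsilon)\leq\eta/\epsilon.
\end{equation}

The retained population has exponential moments. This is a branching analogue of Khas'minskii's lemma.

\begin{Lem}\label{expo}
Fix $j\geq0$ and $n\geq k_j$, and set $\theta=1/(3r_j)$. Let $S(v)$ be the total weight of the retained descendants of $v$ in generation $n$. Then for $|w|=k_j$,
$$\E\big(S(w)^2e^{\theta S(w)/2}\mid\F_{k_j}\big)\leq6r_jL(w).$$
\end{Lem}

\begin{proof}
For $k_j\leq|v|\leq n$, set $\Psi(v)=\E(S(v)e^{\theta S(v)}\mid\F_{|v|})$. We prove by backward induction that
\begin{equation}\label{ind}
\Psi(v)\leq L(v)\exp\big(2\theta(r_j-b_j(v))\big).
\end{equation}
Since $e^{2/3}<2$, this bound implies $\Psi(v)\leq2L(v)$.

If $|v|=n$, then either $S(v)=0$ or $S(v)=L(v)\leq r_j-b_j(v)$, so (\ref{ind}) holds. Let $|v|<n$ and suppose that (\ref{ind}) holds for the children $c$ of $v$. Given $\F_{|v|+1}$, the variables $S(c)$ are independent, and $e^t\leq1+te^t$ yields
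$$\E(e^{\theta S(c)}\mid\F_{|v|+1})\leq1+\theta\Psi(c)\leq e^{2\theta L(c)}.$$
Since $S(v)=\sum_cS(c)$ and $b_j(c)=b_j(v)+B(c)$, we get
$$\E\big(S(v)e^{\theta S(v)}\mid\F_{|v|+1}\big)\leq\sum_c\Psi(c)e^{2\theta B(c)}\leq e^{2\theta(r_j-b_j(v))}\sum_cL(c).$$
The last sum has mean $L(v)$ given $\F_{|v|}$, which proves (\ref{ind}). The lemma follows from $\Psi(w)\leq2L(w)$ and $t\leq e^{\theta t/2}/\theta$.
\end{proof}

We now condition on an earlier generation, as in \cite{AH,AK,B}, for many test functions at once.

\begin{Lem}\label{dec}
For each $j$, let $\mathcal C_j$ be a deterministic set of at most $k_{j+2}^4$ pairs $(n,f)$ with $n\geq k_j$ and $0\leq f\leq1$. Then, with $\max\varnothing=0$,
$$\max_{(n,f)\in\mathcal C_j}\big|W_n(f)-W_{k_j}(Q_{k_j,n}f)\big|\stackrel{j\to\infty}{\longrightarrow}0\qquad\text{a.s.}$$
\end{Lem}

\begin{proof}
For $(n,f)\in\mathcal C_j$, write $\w W_n(f)=\sum_{|w|=k_j}\xi(w)$, where $\xi(w)\in[0,S(w)]$ is the contribution of the descendants of $w$. These variables are independent given $\F_{k_j}$. For $|s|\leq\theta/2$, we have $e^{s\xi}\leq1+s\xi+\frac12s^2S^2e^{\theta S/2}$. By Lemma \ref{expo}, the variable $\Xi=\w W_n(f)-\E(\w W_n(f)\mid\F_{k_j})$ therefore satisfies
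$$\E(e^{s\Xi}\mid\F_{k_j})\leq\exp(3s^2r_jW_{k_j}),$$
where Fatou's lemma is used if the generation is infinite. For $0<\epsilon\leq A$, the choice $s=\pm\epsilon/(6Ar_j)$ gives
$$\P(|\Xi|>\epsilon,\ W_{k_j}\leq A)\leq2\exp\big(-\epsilon^2/(12Ar_j)\big).$$
By (\ref{egorov}), this is at most $k_{j+2}^{-6}$ for large $j$. We sum over $\mathcal C_j$ and over $j$. As $W^*<\infty$, the Borel--Cantelli lemma shows that $\max_{\mathcal C_j}|\Xi|\to0$ a.s. By (\ref{D}), the upper limit of the maximum in the statement is at most $2D$. It does not depend on $\eta$, so it vanishes a.s.
\end{proof}

\subsection{Decomposition at the last renewal}

The next lemma concerns Markov chains only. It is a substitute for the splitting construction of \cite{AN,Num} when no minorization is assumed.

\begin{Lem}\label{renew}
Let $P_l$ be Markov kernels and $\mu_l$ probability measures with $\mu_{l+1}=\mu_lP_l$. Set $\gamma_l(y)=\|P_l(y,\cdot)-\mu_{l+1}\|$ and $\beta_l=\mu_l(\gamma_l)$. There are functions $G_{i,l}:\XX\to[0,1]$, $i\leq l$, non-increasing in $l$, such that with $\alpha_{i,l}=\mu_i(G_{i,l})$,
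$$G_{l,l}\geq\gamma_l,\qquad\alpha_{i,l}\leq3\beta_l,\qquad P_iG_{i+1,l}\leq G_{i,l}+2(\alpha_{i+1,l}-\alpha_{i,l})\quad(i<l).$$
\end{Lem}

\begin{proof}
Let $q_l(y,z)$ be the minimum of $1$ and the density of the absolutely continuous part of $P_l(y,\cdot)$ with respect to $\mu_{l+1}$. Then $\int q_l(y,z)\mu_{l+1}(dz)=1-\gamma_l(y)$. The function $\bar q_l(z)=\int\mu_l(dy)q_l(y,z)$ satisfies $\mu_{l+1}(1-\bar q_l)=\beta_l$, so the set $A_l=\{\bar q_l\geq1/2\}$ satisfies $\mu_{l+1}(A_l^c)\leq2\beta_l$. Define the non-negative kernels
$$\Gamma_l(y,dz)=q_l(y,z)\ind_{A_l}(z)\mu_{l+1}(dz),\qquad U_l=P_l-\Gamma_l.$$
We think of a step made with $\Gamma_l$ as a renewal. We have $\gamma_l\leq U_l1\leq\gamma_l+2\beta_l$ and, for every $y$,
\begin{equation}\label{dom}
\Gamma_l(y,\cdot)\leq\ind_{A_l}\mu_{l+1}\leq2\mu_l\Gamma_l.
\end{equation}
Let $G_{i,l}=U_iU_{i+1}\cdots U_l1$, which is non-increasing in $l$. For $i<l$,
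$$P_iG_{i+1,l}=G_{i,l}+\Gamma_iG_{i+1,l}.$$
Integrating against $\mu_i$ gives $\alpha_{i+1,l}-\alpha_{i,l}=\mu_i\Gamma_iG_{i+1,l}\geq0$. Hence $\alpha_{i,l}\leq\alpha_{l,l}\leq3\beta_l$, and the last inequality of the lemma follows from (\ref{dom}).
\end{proof}

\begin{Lem}\label{sparse}
Let $j(l)=2^{2^l}$, $t_l=k_{j(l)}$ and $\gamma_l=g_{t_l,t_{l+1}}$. Under Assumption \ref{A}, $W_{t_l}(\gamma_l)\to0$ a.s.
\end{Lem}

\begin{proof}
We use Lemma \ref{renew} with $P_l=Q_{t_l,t_{l+1}}$ and $\mu_l=\pi_{t_l}$. By (\ref{mono}) and (a), $\beta_l\leq\beta(k_{j(l)},k_{j(l)+1})\to0$. Write $V_i=\w W_{t_i}$ and
$$\Delta_i=\sup_{l>i}\big|V_{i+1}(G_{i+1,l})-\E(V_{i+1}(G_{i+1,l})\mid\F_{t_i})\big|.$$

We first show that $\sum_i\Delta_i<\infty$ a.s., by the bracketing argument of the Glivenko--Cantelli theorem. Fix $i$ and condition on $\F_{t_i}$. Let $\phi(l)=V_{i+1}(G_{i+1,l})$ and let $\bar\phi(l)$ be its conditional mean. Both are non-increasing in $l$, and we extend them to $l=\infty$ by their limits, which correspond to the function $\inf_lG_{i+1,l}$. We have $0\leq\bar\phi\leq W_{t_i}$. By Lemma \ref{expo} and the branching property, each $\phi(l)$ has conditional variance at most $6r_{j(i)}W_{t_i}$.

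Cut $[0,W_{t_i}]$ into $N$ intervals of equal length. Their preimages under $\bar\phi$ split $\{i+1,i+2,\ldots\}$ into at most $N$ intervals. The endpoints $l'\leq l''\leq\infty$ of each are $\F_{t_i}$-measurable and satisfy $\bar\phi(l')-\bar\phi(l'')\leq W_{t_i}/N$. For $l'\leq l\leq l''$, monotonicity gives
$$|\phi(l)-\bar\phi(l)|\leq\frac{W_{t_i}}N+\max\big(|\phi(l')-\bar\phi(l')|,\,|\phi(l'')-\bar\phi(l'')|\big).$$
There are at most $2N$ endpoints. Bounding their maximum by the square root of the sum of squares, and using $\E(W_{t_i})=1$, we obtain
$$\E(\Delta_i)\leq\frac1N+\big(12Nr_{j(i)}\big)^{1/2}.$$
Since $k_j\geq j$, (\ref{egorov}) gives $r_{j(i)}=O(2^{-i})$. The choice $N=(i+1)^2$ shows that $\sum_i\E(\Delta_i)<\infty$.

Next, the ancestors of a retained individual are retained, so $\E(V_{i+1}(G)\mid\F_{t_i})\leq V_i(P_iG)$ for $G\geq0$. Lemma \ref{renew} then yields, for $i<l$,
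$$V_{i+1}(G_{i+1,l})\leq V_i(G_{i,l})+2W^*(\alpha_{i+1,l}-\alpha_{i,l})+\Delta_i.$$
We sum over $I\leq i<l$. The middle terms telescope, and
$$V_l(\gamma_l)\leq V_I(G_{I,l})+6W^*\beta_l+\sum_{i\geq I}\Delta_i.$$
For fixed $I$, the variable $V_I(G_{I,l})$ is non-increasing in $l$ and has mean at most $3\beta_l$, so it tends to $0$ a.s. Letting $l\to\infty$ and then $I\to\infty$, we get $V_l(\gamma_l)\to0$ a.s. Thus $\limsup_lW_{t_l}(\gamma_l)\leq D$, and we let $\eta\to0$ in (\ref{D}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By linearity we may assume $0\leq f_n\leq1$. Write $g_j=g_{k_j,k_{j+1}}$. For $k_{j+1}\leq n<k_{j+2}$, we have $|Q_{k_j,n}f_n-\pi_n(f_n)|\leq g_j$. Lemma \ref{dec} applied to these pairs $(n,f_n)$ gives
$$\limsup_n|W_n(f_n)-W\pi_n(f_n)|\leq\limsup_jW_{k_j}(g_j)\qquad\text{a.s.}$$
We use Lemma \ref{dec} a second time, with
$$\mathcal C_{j(l)}=\{(k_j,g_j):j(l+1)\leq j<j(l+2)\}$$
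and the other sets empty. This is allowed because $j(l+2)=j(l)^4\leq k_{j(l)+2}^4$. For $j$ in this range, $Q_{t_l,k_j}g_j\leq\beta(k_j,k_{j+1})+\gamma_l$. By (a) and Lemma \ref{sparse},
$$\limsup_jW_{k_j}(g_j)\leq\limsup_lW_{t_l}(\gamma_l)=0\qquad\text{a.s.}$$
This is the a.s. convergence. Lemma \ref{expo} with $j=0$ gives $\E(\w W_n(1)^2)\leq6r_0$ for all $n$, while $\E(W_n-\w W_n(1))\leq\eta$. As $\eta$ is arbitrary, $(W_n)$ is uniformly integrable. This yields $\E(W)=1$ and the convergence in $L^1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
There is $C$ such that $m_{k_J}\leq C\log k_{J+2}$ for infinitely many $J$. The windows $I_j=\{n:k_j<n<k_{j+2}\}$ with $j\leq J$ cover $\{1,\ldots,k_{J+2}-1\}$. We can therefore select a parity such that, for infinitely many of these $J$, the windows $I_j$ with $j\leq J$ of that parity contain at least $(k_{J+2}-1)/2$ integers. The selected windows are disjoint.

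Let $\XX$ consist of $\{-1,1\}^\N$ and the null sequence, and let $f_n$ be the $n$th coordinate. For $j$ of the selected parity, each individual of generation $k_j$ draws a sequence of independent uniform signs and gives it to all her children. This trait is inherited unchanged throughout $I_j$. Outside the selected windows, all traits are null. For every $j$, one of $Y_{k_j}$ and $Y_{k_{j+1}}$ is deterministic, so $\beta(k_j,k_{j+1})=0$. Moreover $\pi_n(f_n)=0$.

For $n$ in a selected window $I_j$, $W_n(f_n)$ is the average of $m_{k_j}$ independent signs, and these averages are independent as $n$ varies. By Cram\'er's theorem, there are $\epsilon,c>0$ such that, for every $m\geq1$, the average of $m$ signs is at least $\epsilon$ with probability at least $ce^{-m/(2C)}$. As $m_n$ is non-decreasing, we have for infinitely many $J$
$$\sum_n\P(W_n(f_n)\geq\epsilon)\geq\frac c2\,(k_{J+2}-1)\,k_{J+2}^{-1/2}.$$
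The series diverges, and the second Borel--Cantelli lemma concludes.
\end{proof}

\subsection{Without harmonic function}

We turn to the framework of \cite[Theorem 4]{B}. No harmonic function is given, and ergodicity is uniform in the trait but concerns only one sequence of test functions. The argument is then much shorter. Assume that $m_{k,n}(y)=M_{k,n}(y,\XX)\in(0,\infty)$. Fix functions $|f_n|\leq1$ and constants $|c_n|\leq1$, and set
$$\delta(k,n)=\sup_{y\in\XX}\Big|\frac{M_{k,n}f_n(y)}{m_{k,n}(y)}-c_n\Big|.$$
Let $N_n(w)$ be the number of descendants of $w$ in generation $n$, and $\psi(t)=\min(t,t^2)$.

\begin{Thm}\label{unif}
Suppose that for each $\epsilon>0$ there are integers $\ell_n\leq n$ such that $\limsup_n\delta(\ell_n,n)\leq\epsilon$ and, for every $\eta>0$,
\begin{equation}\label{lind}
\sum_{n\geq2}\E\Big(\sum_{|w|=\ell_n}\psi\big(N_n(w)/m_n\big)\ind_{\{N_n(w)\log n>\eta m_n\}}\Big)<\infty.
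\end{equation}
Then
\begin{equation}\label{cvu}
\frac{Z_n(f_n)-c_nZ_n(\XX)}{m_n+Z_n(\XX)}\stackrel{n\to\infty}{\longrightarrow}0\qquad\text{a.s.}
\end{equation}
\end{Thm}

To compare with \cite{B}, let
$$a_i=\E\Big(\sum_{(v,v')}\ \sup_{n\geq i}\frac{m_{i,n}(X(v))\,m_{i,n}(X(v'))}{m_n^2}\Big),$$
where the sum is over ordered pairs of distinct siblings in generation $i$. The hypotheses of \cite[Theorem 4]{B} are $\sum a_i<\infty$, $\sum1/m_n<\infty$ and $\sup_i\sum_{n\geq i}\delta(i,n)^2<\infty$. They imply those of the next result.

\begin{Cor}\label{corB}
Suppose that $\sum a_i<\infty$, that $\sum1/m_n<\infty$ or $m_n/\log n\to\infty$, and that
$$C_\epsilon:=\sup_i\#\{n\geq i:\delta(i,n)>\epsilon\}<\infty\qquad\text{for every }\epsilon>0.$$
Then (\ref{cvu}) holds.
\end{Cor}

\noindent The last hypothesis holds whenever $\delta(i,n)\to0$ as $n-i\to\infty$, at any speed. Proposition \ref{sharp} with $k_j=j$ shows that $\log n$ is optimal, since in that example $a_i=1/m_{i-1}-1/m_i$ and $\delta(i,n)=0$ for $i<n$.

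The denominator in \cite{B} is $m_n$. This makes no difference when $Z_n(\XX)/m_n$ is a.s. bounded, for instance when the mean number of children does not depend on the trait. In all cases, (\ref{cvu}) gives the same conclusion for proportions: $Z_n(f_n)/Z_n(\XX)-c_n\to0$ a.s. on $\{\liminf Z_n(\XX)/m_n>0\}$.

\begin{proof}[Proof of Theorem \ref{unif}]
Fix $\epsilon$ and $(\ell_n)$, and let $A_n=\E(Z_n(\XX)\mid\F_{\ell_n})/m_n$. We claim that for all functions $|\varphi_n|\leq1$,
\begin{equation}\label{claim}
\big(Z_n(\varphi_n)-\E(Z_n(\varphi_n)\mid\F_{\ell_n})\big)/m_n=o(1+A_n)\qquad\text{a.s.}
\end{equation}
Write $Z_n(\varphi_n)/m_n=\sum_{|w|=\ell_n}\xi(w)$, where $|\xi(w)|\leq N_n(w)/m_n$. Let $\alpha\in(0,1)$ and $\eta=\alpha^2/8$. We split $\xi(w)$ into three parts, according to whether $N_n(w)/m_n$ lies in $[0,\eta/\log n]$, $(\eta/\log n,1]$ or $(1,\infty)$. We center each part given $\F_{\ell_n}$ and sum over $w$.

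By (\ref{lind}), the second sums have summable second moments and the third sums have summable first absolute moments. Both tend to $0$ a.s. The terms of the first sum are conditionally independent and bounded by $2\eta/\log n$, with total variance at most $\eta A_n/\log n$. By Bernstein's inequality, this sum exceeds $\alpha(1+A_n)$ in absolute value with probability at most $2\exp(-\alpha^2\log n/(4\eta))=2n^{-2}$. This proves (\ref{claim}).

With $\varphi_n=1$, we get $1+A_n\sim1+Z_n(\XX)/m_n$. We then take $\varphi_n=(f_n-c_n)/2$ and use $|\E(Z_n(f_n-c_n)\mid\F_{\ell_n})|\leq\delta(\ell_n,n)m_nA_n$. The ratio in (\ref{cvu}) thus has upper limit at most $\epsilon$ in absolute value.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
For large $n$, $\delta(0,n)\leq\epsilon$, and we set $\ell_n=\max\{k\leq n:\delta(k,n)\leq\epsilon\}$. The other values of $n$ can be ignored, as each term of (\ref{lind}) is at most $1$. Every $i$ belongs to at most $C_\epsilon$ of the intervals $(\ell_n,n]$. Sorting pairs of individuals by their most recent common ancestor gives
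$$\E\Big(\sum_{|w|=\ell_n}N_n(w)(N_n(w)-1)\Big)\leq m_n^2\sum_{\ell_n<i\leq n}a_i.$$
So the $w$ with $N_n(w)\geq2$ contribute at most $2C_\epsilon\sum a_i$ to (\ref{lind}). Those with $N_n(w)=1$ contribute at most $\sum_nm_n^{-1}\ind_{\{\log n>\eta m_n\}}$, which is finite.
\end{proof}

\section{Stationary environments}

\subsection{Random environment}

Let $\mathbf P$ be a $T$-invariant ergodic probability on $E$. All the data are now jointly measurable in the trait and the environment.

\begin{Ass}\label{S}
(a) There are functions $h_\e:\XX\to(0,\infty)$ and numbers $\lambda(\e)>0$ such that $M_\e h_{T\e}=\lambda(\e)h_\e$, $\log\lambda\in L^1(\mathbf P)$ and $\int\log\lambda\,d\mathbf P>0$. We set $\Lambda_n=\prod_{i<n}\lambda(T^i\e)$, and denote by $Q^\e_{k,n}$ the kernels associated with the harmonic function $h_n=h_{T^n\e}/\Lambda_n$.

(b) There are probability measures $\bar\pi_\e$ such that, for $\mathbf P$-a.e. $\e$, we have $\bar\pi_\e Q^\e_{0,1}=\bar\pi_{T\e}$ and
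$$\|Q^\e_{0,n}(y,\cdot)-\bar\pi_{T^n\e}\|\to0\qquad\text{for every }y\in\XX.$$
\end{Ass}

\noindent We drop the normalization $h_0(x)=1$, which only multiplies all weights by a constant. Thus $W=\lim_n\Lambda_n^{-1}Z_n(h_{T^n\e})$.

\begin{Thm}\label{random}
Under Assumption \ref{S}, for $\mathbf P$-a.e. $\e$, every $x\in\XX$ and every uniformly bounded sequence $f_n$,
$$\Lambda_n^{-1}Z_n(h_{T^n\e}f_n)-W\,\bar\pi_{T^n\e}(f_n)\stackrel{n\to\infty}{\longrightarrow}0\qquad\P_{\e,x}\text{-a.s.}$$
Moreover, either $\E_{\e,x}(W)=0$ for a.e. $\e$ and all $x$, or $\E_{\e,x}(W)=h_\e(x)$ for a.e. $\e$ and all $x$. The second case holds if
\begin{equation}\label{llogl}
\int\mathbf P(d\e)\int\bar\pi_\e(dy)\,\frac{\E_{\e,y}\big(Z_1(h_{T\e})\log^+Z_1(h_{T\e})\big)}{\lambda(\e)h_\e(y)}<\infty.
\end{equation}
\end{Thm}

\noindent Assumption \ref{S} bears only on the mean kernels. It involves neither the Doeblin condition nor the uniform second moment of \cite{L}, and (\ref{llogl}) replaces the uniform $L(\log L)^{1+\epsilon}$ type condition used there for non-degeneracy. On the other hand, \cite{L} provides a speed and allows bounded test functions which are not dominated by the harmonic function.

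We use Tanny's zero-one law \cite{T}: if $(\xi_n)$ is a stationary ergodic sequence with values in $[0,\infty)$, then $\limsup\xi_n/n$ is a.s. $0$ or a.s. $\infty$.

\begin{proof}
We first check Assumption \ref{A}(a) with $k_j=2^j-1$. Let $\bar\beta_\e(k,n)$ be the coefficient $\beta(k,n)$ of the chain $Y$ started from $\bar\pi_\e$. By (\ref{mono}),
$$\bar\beta_\e(k,2k)\leq\bar\beta_{T^i\e}(0,q)\qquad(k\leq i\leq2k-q).$$
Averaging over $i$ and using the ergodic theorem, we get for a.e. $\e$ and all $q$
$$\limsup_k\bar\beta_\e(k,2k)\leq\int\bar\beta_{\e'}(0,q)\,\mathbf P(d\e').$$
The right-hand side tends to $0$ as $q\to\infty$, by dominated convergence. For the chain started from $x$,
$$\beta(k,2k)\leq\bar\beta_\e(k,2k)+\|\pi_k-\bar\pi_{T^k\e}\|+\|\pi_{2k}-\bar\pi_{T^{2k}\e}\|\to0,$$
and (a) follows from (\ref{mono}).

We turn to the genealogy. The variable $\Lambda_nH_n$ is the sum of $h_{T^n\e}$ over the spine and its siblings. When $\e$ has law $\mathbf P$ and $Y_0$ has law $\bar\pi_\e$, the sequence $\xi_n=\log^+(\Lambda_nH_n)$, $n\geq1$, is therefore stationary.

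Let $A$ be a shift invariant set of sequences and $p_\e(y)=\P_{\e,y}(\xi\in A)$. The Markov property gives $p_\e=Q^\e_{0,n}p_{T^n\e}$. By Assumption \ref{S}(b), $p_\e$ is a constant function for a.e. $\e$. Its value is $T$-invariant, so it equals some $p$ a.e. The conditional probability of $\{\xi\in A\}$ given $\e$ and the auxiliary process up to time $n$ is then $p$, and L\'evy's zero-one law forces $p\in\{0,1\}$. Thus $\xi$ is ergodic, and an invariant event keeps its probability under $\P_{\e,x}$ for a.e. $\e$ and all $x$. By Tanny's law, one of the two following cases holds $\P_{\e,x}$-a.s., the same one for a.e. $\e$ and all $x$.

\emph{Case 1: $\xi_n/n\to0$.} Since $n^{-1}\log\Lambda_n$ has a positive limit, there is $c>0$ such that $H_n\leq e^{-cn}$ eventually. By (\ref{RH}), Assumption \ref{A}(b) holds. Theorem \ref{main} gives $\E_{\e,x}(W)=h_\e(x)$ and the announced convergence, because $\|\pi_n-\bar\pi_{T^n\e}\|\to0$.

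\emph{Case 2: $\limsup\xi_n/n=\infty$.} Then $\sup_nH_n=\infty$. Since $L(v)+B(v)\leq W_{|v|}$, formula (\ref{mto}) gives for every $C$
$$\E_{\e,x}\big(W_n\ind_{\{\max_{i\leq n}W_i\leq C\}}\big)\leq h_\e(x)\,\P_{\e,x}\big(\max_{1\leq i\leq n}H_i\leq C\big)\to0.$$
By Fatou's lemma, $W=0$ a.s. on $\{W^*\leq C\}$. Hence $W=0$ a.s., and the convergence follows from $|W_n(f_n)|\leq W_n\sup|f_n|$.

Finally, the integral in (\ref{llogl}) is the mean of $\xi_1$ under the stationary law. If it is finite, Case 1 holds by the Borel--Cantelli lemma.
\end{proof}

\subsection{Fixed environment}

When there is only one environment, we write $M$ for the mean kernel. The test functions then need not be dominated by the harmonic function.

\begin{Thm}\label{fixed}
Let $\lambda>1$, $h:\XX\to(0,\infty)$ and a measure $\nu$ satisfy $Mh=\lambda h$, $\nu M=\lambda\nu$, $\nu(h)=1$ and
\begin{equation}\label{harris}
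\sup_{|f|\leq h}\big|\lambda^{-n}M^nf(y)-h(y)\nu(f)\big|\to0\qquad\text{for every }y\in\XX.
\end{equation}
Let $W=\lim_n\lambda^{-n}Z_n(h)$. Then
$$\lambda^{-n}Z_n(f)\stackrel{n\to\infty}{\longrightarrow}W\nu(f)\qquad\P_x\text{-a.s.}$$

(i) for every $x$, if $f/h$ is bounded;

(ii) for $\nu$-a.e. $x$, if $\nu(|f|)<\infty$.

\noindent If $\int\nu(dy)\E_y(Z_1(h)\log^+Z_1(h))<\infty$, then $\E_x(W)=h(x)$ for every $x$.
\end{Thm}

\noindent Condition (\ref{harris}) says that the spine is an aperiodic positive Harris chain. It follows from the assumptions of \cite{AH} and from those of \cite{BBC}. A hypothesis of this kind is unavoidable, since for a uniformly integrable martingale, (i) gives back the convergence of $\lambda^{-n}M^nf$ for each $|f|\leq h$. In \cite{BBC}, functions dominated by a Lyapounov function are treated for every $x$. The exceptional set in (ii) comes from the fact that an integrable $f$ is arbitrary on $\nu$-null sets.

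To prove (ii), we count the population with random characteristics, as in Nerman \cite{N}, and use Kolmogorov's truncation. Let $\P_\nu=\int\nu(dx)\P_x$, which is a $\sigma$-finite measure; conditional statements are meant under each $\P_x$. Fix $\rho>1$. If each individual $v$ of a random set $\I$ carries a non-negative sequence $\chi_v=(\chi_v(j))_{j\geq0}$, we write
$$|\chi_v|=\sum_j\chi_v(j),\qquad[\chi]_n=\sum_{v\in\I,\ |v|\leq n}\rho^{-|v|}\chi_v(n-|v|).$$

\begin{Lem}\label{char}
Let $(\G_r)$ be a filtration and let $\I$ be the disjoint union of sets $\I_r$, where $\I_r$ and the traits of its members are $\G_r$-measurable. Suppose that the $\chi_v$, $v\in\I_r$, are $\G_{r+1}$-measurable and that, given $\G_r$, they are independent with laws $\Pi(X(v),\cdot)$ and means $\bar\chi_v$, for some kernel $\Pi$. Suppose also that a measure $\kappa$ satisfies
$$\E_\nu\Big(\sum_{v\in\I,\,|v|=k}\delta_{X(v)}\Big)\leq\rho^k\kappa\quad(k\geq0),\qquad C:=\int|\chi|\,\kappa\Pi(d\chi)<\infty.$$
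Then $\limsup_n[\chi]_n\leq\limsup_n[\bar\chi]_n$, $\P_\nu$-a.e.
\end{Lem}

\begin{proof}
Let $\chi'_v=\chi_v\ind_{\{|\chi_v|\leq\rho^{|v|}\}}$, with conditional mean $\bar\chi'_v\leq\bar\chi_v$. The number of $v\in\I$ with $\chi'_v\neq\chi_v$ has integral at most
$$\sum_k\rho^k\,\kappa\Pi(|\chi|>\rho^k)\leq\frac{\rho\,C}{\rho-1}.$$
It is thus a.e. finite. As each $\chi_v$ is a.e. summable, $[\chi]_n-[\chi']_n\to0$ a.e.

For fixed $n$, the variables $\ind_{\{v\in\I_r\}}(\chi'_v-\bar\chi'_v)(n-|v|)$, indexed by $(v,r)$, are orthogonal in $L^2(\P_\nu)$. Since $\sum_j\chi(j)^2\leq|\chi|^2$,
$$\sum_n\E_\nu\big(([\chi']_n-[\bar\chi']_n)^2\big)\leq\sum_k\rho^{-k}\int|\chi|^2\ind_{\{|\chi|\leq\rho^k\}}\,\kappa\Pi(d\chi)\leq\frac{\rho\,C}{\rho-1}.$$
So $[\chi']_n-[\bar\chi']_n\to0$ a.e., and we conclude with $[\bar\chi']_n\leq[\bar\chi]_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
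Part (i) and the last assertion are Theorem \ref{random} with $\bar\pi=h\nu$. For (ii), we may take $f\geq0$. Part (i) applied to $\min(f,Ch)$ with $C\to\infty$ gives $\liminf\lambda^{-n}Z_n(f)\geq W\nu(f)$. We prove the upper bound in three steps.

\emph{Splitting the kernel.} By (\ref{harris}), the kernel $Q$ of the spine is irreducible, with maximal irreducibility measure $\bar\pi$. It therefore has a small set \cite[Theorem 5.2.2]{MT}: there are $p\geq1$, $c>0$, a set $A$ with $\bar\pi(A)>0$ and a probability $\mu_0$ such that $Q^p(y,\cdot)\geq c\ind_A(y)\mu_0$ for all $y$. Set $\rho=\lambda^p$, $K=M^p/\rho$, $s=ch\ind_A$ and $\mu=\mu_0/h$. Then
$$K(y,dz)=s(y)\mu(dz)+U(y,dz)$$
for a non-negative kernel $U$, and $Uh=h-s$.

From $\nu K=\nu$ we get $\nu=\nu(s)\sum_{j<n}\mu U^j+\nu U^n$. The measures $\nu U^n$ thus decrease to some $\nu_\infty\leq\nu$ with $\nu_\infty U=\nu_\infty$. Integrating $h$ gives $\nu_\infty(s)=0$, so that $\nu_\infty K=\nu_\infty$. By (\ref{harris}), $0=\nu_\infty(K^ns)\to\nu_\infty(h)\nu(s)$. Hence $\nu_\infty=0$, and we recover the classical identity $\nu=\nu(s)\sum_j\mu U^j$. The function $F=\sum_jU^jf$ then satisfies
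\begin{equation}\label{cycle}
\nu(s)\mu(F)=\nu(f)<\infty.
\end{equation}
As $\mu U^jF\leq\mu(F)$ for all $j$, $F$ is finite $\nu$-a.e., and so is $KF\leq F+\mu(F)s$. Fix $d\in\{0,\ldots,p-1\}$. Since $M^{p-d}(M^dF)=\rho KF$ and $\nu M^{p-d}=\lambda^{p-d}\nu$, the function $M^dF$ is finite $\nu$-a.e. as well.

\emph{Marking the population.} Consider the branching Markov chain $Z'_n=Z_{d+pn}$. From now on, generations, children and ancestors refer to $Z'$. Its mean kernel is $\rho K$, and $\E_\nu(Z'_n)=\lambda^d\rho^n\nu$. Choose $\tau(y,z)\in[0,1]$ such that $s(y)\mu(dz)=\tau(y,z)K(y,dz)$. We mark each child $v$ of each individual $w$ independently with probability $\tau(X(w),X(v))$. Marked children have mean kernel $\rho s(y)\mu(dz)$ and unmarked children have mean kernel $\rho U$.

Let $\I$ be the set of marked individuals. For $v$ in $\I$ or in generation $0$, set
$$\chi_v(j)=\rho^{-j}\sum_uf(X(u)),$$
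where $u$ runs over the descendants of $v$ in generation $|v|+j$ such that no $u|i$ with $|v|<i\leq|u|$ is marked. Given $X(v)$, its mean is $U^jf(X(v))$. Sorting individuals by their last marked ancestor gives
$$\rho^{-n}Z'_n(f)=\sum_{|v|=0}\chi_v(n)+[\chi]_n.$$
The first term, summed over $n$, has mean $M^dF(x)$ under $\P_x$. So it tends to $0$, $\P_\nu$-a.e.

\emph{Two applications of Lemma \ref{char}.} Let $\I_r$ be the set of marked individuals with exactly $r-1$ marked strict ancestors. Let $\G_r$ be generated by the individuals with fewer than $r$ marked strict ancestors, with their traits and marks. The set $\I_r$ is a stopping line. Given $\G_r$, the subtrees rooted in it are independent copies of the marked process, started from the traits of their roots \cite{J}. By (\ref{cycle}), Lemma \ref{char} applies with $\kappa=\lambda^d\nu(s)\mu$, and $\limsup[\chi]_n\leq\limsup[\bar\chi]_n$.

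We now group the marked individuals by their mother. This gives $[\bar\chi]_n=[\zeta]_n$, where $\zeta$ is carried by all individuals, $\zeta_w(0)=0$ and
$$\zeta_w(j)=\rho^{-1}\sum_{v\text{ marked child of }w}U^{j-1}f(X(v)),\qquad\bar\zeta_w(j)=s(X(w))\,\mu U^{j-1}f\qquad(j\geq1).$$
By (\ref{cycle}) again, Lemma \ref{char} applies to $\zeta$, with $\kappa=\lambda^d\nu$, the partition into generations and the natural filtration of the marked process. Therefore, $\P_\nu$-a.e.,
$$\limsup_n\rho^{-n}Z'_n(f)\leq\limsup_n\sum_{k<n}\rho^{-k}Z'_k(s)\,\mu U^{n-1-k}f.$$
By (i), $\rho^{-k}Z'_k(s)\to\lambda^dW\nu(s)$. The right-hand side is thus $\lambda^dW\nu(s)\mu(F)=\lambda^dW\nu(f)$. This holds for each $d$, which proves (ii).
\end{proof}

\section{Applications}

\subsection{Markov chains along branching trees}

Suppose that the law of the number $N_n$ of children in generation $n$ does not depend on the trait, and has a finite positive mean. Take $h_n=1/m_n$. Then $B_{n+1}=(\widehat N_n-1)/m_{n+1}$, where $\widehat N_n$ has the size-biased law of $N_n$. If
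$$\frac{\log n}{m_n}\to0\qquad\text{and}\qquad\sum_{n\geq2}\E\Big(\min\Big(1,\frac{(\widehat N_n-1)\log n}{m_{n+1}}\Big)\Big)<\infty,$$
then $\sum_nB_{n+1}\log n<\infty$ a.s., and so $R_k\log k\to0$ a.s. By (\ref{simple}), Corollary \ref{count} applies to every trait dynamic such that $\beta(k,k^A)\to0$ for some $A$. Without the factor $\log n$, the convergence of this series is necessary for $W$ to be non-degenerate, by a theorem of Iyer \cite{I}. For a supercritical Galton--Watson tree, our condition reduces to $\E(N\log^+N)<\infty$.

\subsection{Under Lyapounov type conditions}

Suppose that there are $V:\XX\to[0,\infty)$, constants $a,c\in(0,1)$, $b\geq0$, $C>2b/(1-a)$ and probability measures $\sigma_n$ such that, for all $n$,
$$Q_{n,n+1}V\leq aV+b,\qquad Q_{n,n+1}(y,\cdot)\geq c\,\sigma_n\quad\text{when }V(y)\leq C.$$
By \cite{HM}, these kernels contract one weighted total variation distance by one factor $\vartheta<1$, both depending only on $V$ and the constants. As $\sup_n\pi_n(V)<\infty$, we get $\beta(k,n)=O(\vartheta^{n-k})$. Theorem \ref{main} then holds as soon as $R_k\log k\to0$ a.s. By (\ref{RH}), it is enough that $\sum_n\P(H_n>e^{-\epsilon n})<\infty$ for some $\epsilon>0$. For test functions dominated by the harmonic function, this supplies the control of the genealogy asked for in \cite[Section 3.4.3]{B}.

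\subsection{Comments on multitype branching processes}

Let $\XX$ be countable and let the mean matrix be irreducible, aperiodic and positive recurrent, with Perron value $\lambda\in(1,\infty)$ and eigenvectors $h,\nu$ such that $\nu(h)=1$. Generations may be infinite. The spine is an irreducible aperiodic positive recurrent chain, so (\ref{harris}) holds. Theorem \ref{fixed}(i), applied to $h$ and to the indicator of each type, and Scheff\'e's lemma give
$$\sum_{y\in\XX}h(y)\,\big|\lambda^{-n}Z_n(\{y\})-W\nu(\{y\})\big|\stackrel{n\to\infty}{\longrightarrow}0\qquad\text{a.s.}$$
This extends to any initial population with $Z_0(h)<\infty$, by keeping finitely many ancestors and applying Doob's inequality to the martingale of the others. The almost sure convergence left open in \cite{AD} thus holds with no variance or entropy condition.

Moreover $\nu$ charges every point, so $\lambda^{-n}Z_n(f)\to W\nu(f)$ $\P_x$-a.s. for every $x$ and every $f\in L^1(\nu)$. In particular, if $\nu(\XX)<\infty$, the proportions $Z_n/Z_n(\XX)$ converge to $\nu/\nu(\XX)$ in total variation, a.s. on $\{W>0\}$. This event may be strictly smaller than the survival event; see \cite{AD}.

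\begin{thebibliography}{KLPP97}

\bibitem[AD25]{AD} M. Andr\'e, J.-J. Duchamps (2025). Sharp $L\log L$ condition for supercritical Galton--Watson processes with countable types. arXiv:2503.05575.

\bibitem[AH76]{AH} S. Asmussen, H. Hering (1976). Strong limit theorems for general supercritical branching processes with applications to branching diffusions. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{36}, 195--212.

\bibitem[AK98]{AK} K. B. Athreya, H.-J. Kang (1998). Some limit theorems for positive recurrent branching Markov chains I, II. \emph{Adv. Appl. Probab.} \textbf{30}, 693--722.

\bibitem[AN78]{AN} K. B. Athreya, P. Ney (1978). A new approach to the limit theory of recurrent Markov chains. \emph{Trans. Amer. Math. Soc.} \textbf{245}, 493--501.

\bibitem[B13]{B} V. Bansaye (2013). Ancestral lineages and limit theorems for branching Markov chains. arXiv:1308.2835.

\bibitem[BBC25]{BBC} V. Bansaye, T. Berah, B. Cloez (2025). Strong law of large numbers and $L\log L$ condition for supercritical branching processes. arXiv:2503.03324.

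\bibitem[BCN99]{BCN} J. D. Biggins, H. Cohn, O. Nerman (1999). Multi-type branching in varying environment. \emph{Stoch. Process. Appl.} \textbf{83}, 357--400.

\bibitem[BK04]{BK} J. D. Biggins, A. E. Kyprianou (2004). Measure change in multitype branching. \emph{Adv. Appl. Probab.} \textbf{36}, 544--581.

\bibitem[CRY15]{CRY} Z.-Q. Chen, Y.-X. Ren, T. Yang (2015). Law of large numbers for branching symmetric Hunt processes with measure-valued branching rates. arXiv:1503.00106.

\bibitem[EHK10]{EHK} J. Engl\"ander, S. C. Harris, A. E. Kyprianou (2010). Strong law of large numbers for branching diffusions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{46}, 279--298.

\bibitem[G07]{G} J. Guyon (2007). Limit theorems for bifurcating Markov chains. Application to the detection of cellular aging. \emph{Ann. Appl. Probab.} \textbf{17}, 1538--1569.

\bibitem[HM08]{HM} M. Hairer, J. C. Mattingly (2008). Yet another look at Harris' ergodic theorem for Markov chains. arXiv:0810.2777.

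\bibitem[HR13]{HR} S. C. Harris, M. I. Roberts (2013). A strong law of large numbers for branching processes: almost sure spine events. arXiv:1302.7199.

\bibitem[I26]{I} T. Iyer (2026). Growth scales and uniform integrability of branching processes in varying environments. arXiv:2607.05332.

\bibitem[J89]{J} P. Jagers (1989). General branching processes as Markov fields. \emph{Stoch. Process. Appl.} \textbf{32}, 183--212.

\bibitem[KLPP97]{KLPP} T. Kurtz, R. Lyons, R. Pemantle, Y. Peres (1997). A conceptual proof of the Kesten--Stigum theorem for multi-type branching processes. In \emph{Classical and Modern Branching Processes}, Springer, 181--185.

\bibitem[L24]{L} M. Ligonni\`ere (2024). A Kesten Stigum theorem for Galton--Watson processes with infinitely many types in a random environment. arXiv:2411.09629.

\bibitem[LPP95]{LPP} R. Lyons, R. Pemantle, Y. Peres (1995). Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.} \textbf{23}, 1125--1138.

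\bibitem[MT09]{MT} S. Meyn, R. L. Tweedie (2009). \emph{Markov Chains and Stochastic Stability}, 2nd edition. Cambridge University Press.

\bibitem[M67]{Moy} S.-T. C. Moy (1967). Extensions of a limit theorem of Everett, Ulam and Harris on multitype branching processes to a branching process with countably many types. \emph{Ann. Math. Statist.} \textbf{38}, 992--999.

\bibitem[N81]{N} O. Nerman (1981). On the convergence of supercritical general (C-M-J) branching processes. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{57}, 365--395.

\bibitem[N78]{Num} E. Nummelin (1978). A splitting technique for Harris recurrent Markov chains. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{43}, 309--318.

\bibitem[T74]{T} D. Tanny (1974). A zero-one law for stationary sequences. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{30}, 139--148.

\end{thebibliography}
\end{document}
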